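\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\title[Supersolvable curves]
{Free and nonfree supersolvable curves in the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimca, Ilardi, Pokora and Sticlaru extended the notion of a modular point from
line arrangements to reduced complex plane curves, and conjectured that a curve
with a modular point is free. We show that this is true in degree at most 7 and
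false in every degree at least 8, already for the union of a conic and six
lines. Both statements follow from a necessary and sufficient condition for
freeness in terms of a finite scheme attached to the modular point. We also show
that the module of logarithmic derivations of a supersolvable curve can need
arbitrarily many generators, and that the topology of a supersolvable curve does
not determine whether it is free.
\end{abstract}

\maketitle

\section{Introduction}

Supersolvable line arrangements have two notable properties. Their complements
are fiber bundles over a punctured line \cite{T}, and they are free \cite{JT}.
Dimca, Ilardi, Pokora and Sticlaru \cite{DIPS} took the first property as a
definition for arbitrary plane curves, and conjectured that it still implies the
second. The purpose of this paper is to settle their conjecture.

Let $C\subset\PP^2$ be a reduced complex curve of degree $d$, defined by a form
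$F\in S=\CC[x,y,z]$. We say that $C$ is {\em free} if the module
$$D(F)=\{\delta\in\operatorname{Der}_{\CC}S : \delta F\in(F)\}$$
of derivations tangent to $C$ is a free $S$-module. A point $p\in C$ is
{\em modular} if every line through $p$ which is not a component of $C$ meets
$C$ with multiplicity $\operatorname{mult}_pC$ at $p$, and with multiplicity 1
at all other common points. Projection from $p$ then makes $\PP^2\setminus C$ a
fiber bundle. A curve with a modular point is called {\em supersolvable}. For
unions of lines these are the usual notions.

\begin{conjecture}[\cite{DIPS}]\label{conj}
Every supersolvable plane curve is free.
\end{conjecture}

Any reduced curve becomes supersolvable after we add finitely many lines through
a point $p$ not on it. The conjecture would thus give a uniform way to complete
every curve to a free one. It is proved in \cite{DIPS} for completions of this
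kind whose singularities are all quasihomogeneous. The same hypothesis appears
in the addition-deletion theorems of \cite{ST, STY}. Schenck and Toh\v{a}neanu
\cite{ST} showed that addition-deletion can fail without it, and that freeness
of conic-line arrangements is not combinatorial. To our knowledge,
Conjecture \ref{conj} has remained open. Our main result is the following.

\begin{theorem}\label{main}
Every supersolvable curve of degree $d\leq7$ is free. For every $d\geq8$ there
is a supersolvable curve of degree $d$, consisting of a smooth conic and $d-2$
lines, which is not free. For $d=8$ one can take
$$xz(x-z)(x+z)\,y(y-x)(yz-x^2)=0.$$
\end{theorem}

The proof rests on Theorem \ref{criterion}, which decides in every degree which
supersolvable curves are free. It implies that the conjecture holds whenever the
singularities are quasihomogeneous, wherever the modular point lies. It also
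implies that every curve with a singularity which is not quasihomogeneous is
contained in a counterexample (Corollary \ref{qh}).

In Section \ref{prelims} we fix notation and collect the facts about
singularities that we need. In Section \ref{char} we prove the criterion for
freeness. In Section \ref{threshold} we prove Theorem \ref{main}. In
Section \ref{further} we show that the number of generators of $D(F)$ is
unbounded on supersolvable curves, give a topologically trivial family of them
with both free and nonfree members, and pose a question.

\section{Preliminaries}\label{prelims}

Let $C$ be supersolvable with modular point $p=(0:1:0)$, and put $R=\CC[x,z]$.
Write $F=Af$, where $A\in R$ defines the union of the lines of $C$ through $p$,
and $f$ defines the union $C_0$ of the remaining components. We set
$$a=\deg A,\qquad e=\deg f,\qquad m=\operatorname{mult}_pC_0,\qquad n=e-m.$$
Thus $d=a+e$ and
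$$f=c_0y^n+c_1y^{n-1}+\dots+c_n,\qquad c_i\in R_{m+i}.$$
A pencil of lines is free, so we always assume $e\geq1$. Every irreducible
factor of $f$ involves $y$, so $n\geq1$ and the forms $f$ and $f_y$ are coprime.

The point $p$ is modular exactly when every linear factor of $c_0$, and every
linear factor of the discriminant of $f$ with respect to $y$, divides $A$. In
particular $a\geq1$, since $a=0$ would give $m=0$ and $p\notin C$. Adding lines
through $p$ preserves modularity.

We write $\mu_q$ and $\tau_q$ for the Milnor and Tjurina numbers at a point $q$,
and $\mu$ and $\tau$ for their sums over a curve. We have $\mu_q\geq\tau_q$, with
equality if and only if the singularity is quasihomogeneous \cite{S1}.

Let $g\in\OO=\CC\{x,y\}$ be a reduced germ meeting $x=0$ with finite
multiplicity $k\geq1$. The formula for the Milnor number of a union and
Teissier's lemma (see \cite[Chapter 6]{W}) give
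\begin{equation}\label{teissier}
\mu(xg)=\mu(g)+2k-1,\qquad \dim\OO/(g,g_y)=\mu(g)+k-1.
\end{equation}

For any reduced plane curve $\Gamma$ of degree $k$ we have (see \cite{Di})
\begin{equation}\label{euler}
\chi(\PP^2\setminus\Gamma)=k^2-3k+3-\mu(\Gamma).
\end{equation}

The polar map of $\Gamma$ has degree $(k-1)^2-\mu(\Gamma)$. This degree is 0
only for concurrent lines, and by Dolgachev \cite{Do} it is 1 only for certain
curves of degree at most 3. Hence if $k\geq4$ and $\Gamma$ is not a union of
concurrent lines, then
\begin{equation}\label{dolgachev}
\mu(\Gamma)\leq(k-1)^2-2.
\end{equation}

Finally, we use the following consequences of Arnold's classification
\cite[\S15]{AGV}. A plane curve singularity with $\mu_q\leq8$ is simple. Simple
singularities are quasihomogeneous, and so is the singularity $J_{10}$ (three
smooth branches, pairwise simply tangent). A plane curve singularity with
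$\mu_q\leq14$ is simple or unimodal, and satisfies $\mu_q-\tau_q\leq1$.

\section{Characterizing free supersolvable curves}\label{char}

\subsection{The obstruction scheme}
We grade derivations by the degree of their coefficients. Put
$$\varepsilon=x\partial_x+z\partial_z,\qquad
\delta_E=\varepsilon+y\partial_y,\qquad
\theta=A_z\partial_x-A_x\partial_z.$$
By Saito's criterion \cite{S2}, the derivations $\delta_E,\theta,\partial_y$
form a basis of $D(A)$. The Euler derivation $\delta_E$ generates a direct
summand of $D(F)=D(A)\cap D(f)$. So $C$ is free if and only if the rank 2 module
$$M=\{g\theta+Q\partial_y : g\,\theta f+Qf_y\in(f)\}\cong D(F)/S\delta_E$$
is free. The coefficients $g$ which occur form the ideal
$$I=(f,f_y):\theta f.$$
Since $f$ and $f_y$ are coprime, the elements of $M$ with $g=0$ are the
multiples of $f\partial_y$. This gives an exact sequence
\begin{equation}\label{sequence}
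0\to S(-e)\to M\to I(1-a)\to0.
\end{equation}

Multiplication by $\theta f$ embeds $S/I$ in $S/(f,f_y)$, which is zero or
Cohen--Macaulay of dimension 1. Thus $I$ is the saturated ideal of a finite,
possibly empty, scheme $Z\subset\PP^2$. We call $Z$ the {\em obstruction
scheme}. A change of coordinates fixing $p$ rescales $\partial_y$, and it
rescales $\theta$ up to a multiple of $\partial_y$. So $Z$ depends only on $C$
and $p$.

\begin{theorem}\label{criterion}
The curve $C$ is free if and only if $Z$ is empty, or $Z$ is a complete
intersection of two curves whose degrees add up to $e-a+1$. In particular, if
$a\geq e$, then $C$ is free if and only if $Z$ is empty.
\end{theorem}

\begin{proof}
If $Z$ is empty, then \eqref{sequence} splits and $M\cong S(-e)\oplus S(1-a)$.
So assume $Z$ is not empty.

If $M$ is free, then $I$ has two generators. As $I$ has height 2, they are
coprime forms of positive degrees $\alpha$ and $\beta$. The kernel of
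$M\to I(1-a)$ is then generated by the Koszul relation, which has degree
$\alpha+\beta+a-1$. By \eqref{sequence} this degree is $e$.

Conversely, let $I=(g_1,g_2)$ with $\deg g_1+\deg g_2=e-a+1$. Lift $g_i$ to a
homogeneous element $\delta_i=g_i\theta+Q_i\partial_y$ of $M$. Comparing
degrees, we see that $g_2\delta_1-g_1\delta_2=cf\partial_y$ for a constant $c$.
Suppose $c=0$. Since $g_1$ and $g_2$ are coprime, $Q_i=g_iQ$ for some $Q\in S$.
Then $f$ divides $g_i(\theta f+Qf_y)$ for $i=1,2$, so it divides
$\theta f+Qf_y$. This gives $1\in I$, a contradiction. Hence $c\neq0$, and
$\delta_1,\delta_2$ generate $M$ by \eqref{sequence}. As $M$ has rank 2, it is
free.
\end{proof}

\subsection{Computing the obstruction scheme}
We first describe $Z$ away from $p$. By modularity, any common zero $q\neq p$ of
$f$ and $f_y$ lies on a line of $C$ through $p$. Choose coordinates so that this
line is $x=0$ and $q=(0:0:1)$. Euler's relation gives $xf_x+zf_z\equiv0$ modulo
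$(f,f_y)$, and therefore $z\,\theta f\equiv aAf_x$. So in the chart $z=1$ we have
\begin{equation}\label{localideal}
I_q=(f,f_y):xf_x
=\{g\in\OO : gx\partial_x+Q\partial_y\text{ is tangent to $C_0$ for some }Q\in\OO\}.
\end{equation}

\begin{lemma}\label{away}
At every point $q\neq p$ of $C$, the length of $Z$ is $\mu_q(C)-\tau_q(C)$. In
particular, $q\notin Z$ if the line through $p$ and $q$ meets $C_0$ at $q$ with
multiplicity at most 2.
\end{lemma}

\begin{proof}
If $q$ does not lie on both $C_0$ and $A=0$, then $C$ is smooth at $q$ and
$q\notin Z$. Otherwise we use the coordinates above, in which
\eqref{localideal} holds and $C$ is defined locally by $xf$. Let
$k=\dim\OO/(x,f)$. By \eqref{teissier},
$$\mu_q(C)=k+\dim\OO/(f,f_y).$$
The Tjurina ideal of $xf$ is $J=(xf,\,f+xf_x,\,xf_y)$. We have $(J,x)=(x,f)$.
Since $x$ does not divide $f+xf_x$, we also have $J:x=(f,f_y,xf_x)$. Therefore
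$$\tau_q(C)=k+\dim\OO/(f,f_y,xf_x).$$
The difference is the length of $(f,f_y,xf_x)/(f,f_y)\cong\OO/I_q$.

If $k\leq2$, then $xf$ is a double point, or a triple point with at least two
distinct tangents. These singularities are simple, hence quasihomogeneous.
\end{proof}

\begin{lemma}\label{atp}
\begin{itemize}
\item[(a)] If $m=0$, or if $m=1$ and $a\geq2$, then $p\notin Z$.
\item[(b)] Adding to $C$ a line $\ell=0$ through $p$ replaces $I$ by $I:\ell$.
Thus adding enough such lines removes the part of $Z$ supported at $p$, and
leaves the rest of $Z$ unchanged.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The case $m=0$ is clear. If $m=1$, we may assume that in the chart $y=1$ the
curve $C_0$ is given near $p$ by $z=\varphi(x)$, where $\varphi$ has finite order
$k\geq2$. Note that $z$ divides $A$, and that $(f,f_y)=(f,\varepsilon f)$ at $p$.
Up to a unit, the restriction of $\varepsilon f$ to $C_0$ is $\varphi-x\varphi'$,
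which has order $k$. Up to a unit, the restriction of $\theta f$ is the
derivative of $A(x,\varphi(x))$, which has order $k+a-2\geq k$. So
$\theta f\in(f,f_y)$ at $p$.

(b) Let $\theta'$ be the derivation associated with $\ell A$. Then $\ell\theta$
is tangent to $\ell A$, has the same degree as $\theta'$, and is not a multiple
of $\varepsilon$. Hence $\ell\theta=c\theta'+b\varepsilon$ with $c\in\CC^*$ and
$b\in R$. As $\varepsilon f\in(f,f_y)$, the new ideal is
$(f,f_y):\ell\,\theta f=I:\ell$. The last claim follows because $\ell$ vanishes
at $p$ and at no other point of $Z$.
\end{proof}

The total length of $Z$ can be read off from the singularities of $C$.

\begin{proposition}\label{degree}
We have $\deg Z=\mu(C)-\tau(C)-(a-2)m$.
\end{proposition}

\begin{proof}
The sheaf associated with $M$ is isomorphic to the kernel of the map
$\OO_{\PP^2}^3\to\OO_{\PP^2}(d-1)$ given by the partial derivatives of $F$. So
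its second Chern class is $(d-1)^2-\tau(C)$, and \eqref{sequence} gives
$$\tau(C)=(d-1)^2-e(a-1)-\deg Z.$$
The complement of $C$ is a bundle over $\PP^1$ minus $a$ points, with fiber
$\CC$ minus $n$ points. Its Euler characteristic is $(a-2)(n-1)$, so
\eqref{euler} gives
$$\mu(C)=(d-1)^2-e-(a-2)n.$$
Subtracting, and using $e-n=m$, gives the result.
\end{proof}

\subsection{Some classes of free curves}
Let $y_1,\dots,y_n$ be the roots of $f$ in an algebraic closure of $\CC(x,z)$.
The derivation $\theta$ extends uniquely to this field.

\begin{lemma}\label{lift}
Suppose there is $K\in R_{a-2}$ such that $\rho=\theta(y_i)-Ky_i$ does not depend
on $i$. Then $\rho=N/h$ for coprime forms $N,h\in R$ with
$N\in R_{\deg h+a-1}$, and $h^n$ divides $c_0$. If $f\in(h,N)$, then $C$ is free.
\end{lemma}

\begin{proof}
Averaging over $i$ gives $n\rho=-(\theta-K)(c_1/c_0)$. So $\rho$ has the stated
form, and every linear factor $\ell$ of $h$ divides $c_0$, hence $A$. Expand the
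$y_i$ as Puiseux series in $\ell$, and let $v$ denote the order in $\ell$. Since
$\theta\ell\in(\ell)$, the operator $\theta-K$ does not lower $v$. Thus
$v(y_i)\leq v(\rho)=-v(h)$ for all $i$. From $c_0y_1\cdots y_n=\pm c_n$ we get
$v(c_0)\geq n\,v(h)$. So $h^n$ divides $c_0$.

The derivation $g\theta+Q\partial_y$ is tangent to $C_0$ if and only if
$Q=g\,\theta(y_i)$ at $y=y_i$ for all $i$. By Gauss's lemma this means that $f$
divides $hQ-g(Khy+N)$ in $S$. Therefore $I=(h,f):N$. If $h$ is constant, then $Z$
is empty. Otherwise write $f=Uh+VN$ with $U$ and $V$ homogeneous. Then $I=(h,V)$
and $\deg h+\deg V=e-a+1$. In both cases Theorem \ref{criterion} applies.
\end{proof}

\begin{proposition}\label{easy}
The curve $C$ is free in each of the following cases:
\begin{itemize}
\item[(a)] $n=1$;
\item[(b)] $a\leq2$;
\item[(c)] $a=3$ and $m=n=2$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Here $f=c_0y+c_1$. We have $\theta c_0\in(c_0)$, since the linear factors of
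$c_0$ divide $A$. So the ideal $J=(\theta f,f_y,f)=(c_0,c_1,\theta c_1)$ is
extended from $R$, and $S/J$ has projective dimension at most 2. The module $M$
is isomorphic to the module of syzygies of $\theta f,f_y,f$, so it is free.

(b) By (a) we may assume $n\geq2$. First let $A=z$, so $\theta=\partial_x$. In
the chart $z=1$, the curve $C_0$ is a finite unramified cover of the $x$-line.
So the $y_i$ are polynomials in $x$ whose differences have no zeros. These
differences are constant, and Lemma \ref{lift} applies with $K=0$.

Next let $A=xz$, so $\theta=x\partial_x-z\partial_z$. Now the cover is finite and
unramified over $\CC^*$. So for $z=1$ the $y_i$ are Laurent polynomials in some
root of $x$, and all differences $y_i-y_j$ are monomials. The monomials
$y_i-y_1$ have a common exponent $\alpha$, since otherwise some $y_i-y_j$ would
not be a monomial. In homogeneous form they are multiples of
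$x^\alpha z^{1-\alpha}$, and Lemma \ref{lift} applies with $K=2\alpha-1$.

In both cases let $s=\deg h$. If $s=0$, then $f\in(h,N)$ trivially. If $s>0$,
the ideal $(h,N)$ contains $(x,z)^{2s+a-2}$, because $h$ and $N$ are coprime
binary forms of degrees $s$ and $s+a-1$. Since $m\geq ns\geq2s+a-2$ and
$f\in(x,z)^m$, we again have $f\in(h,N)$.

(c) The function $(y_1-y_2)^2$ is a constant times a product of integer powers
of linear factors of $A$. So $K=\theta(y_1-y_2)/(y_1-y_2)$ lies in $R_{a-2}$, and
Lemma \ref{lift} applies. As $h^2$ divides the quadratic form $c_0$, either $h$
is constant and we are done, or we may take $h=z$. In the latter case, modulo
$z$, the form $N$ is a nonzero multiple of $x^3$, and $f\equiv c_1y+c_2$ is
divisible by $x^3$. So $f\in(h,N)$.
\end{proof}

We can now say exactly what role quasihomogeneity plays.

\begin{corollary}\label{qh}
\begin{itemize}
\item[(a)] A supersolvable curve whose singularities are all quasihomogeneous is
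free.
\item[(b)] If $p\notin C_0$ and $a\geq e$, then $C$ is free if and only if all of
its singularities are quasihomogeneous.
\item[(c)] Let $\Gamma$ be a reduced curve with a singularity which is not
quasihomogeneous, and let $p\notin\Gamma$. Then $\Gamma$, together with suitable
lines through $p$, is a supersolvable curve which is not free.
\end{itemize}
\end{corollary}

\begin{proof}
For (a) we may assume $a\geq3$ by Proposition \ref{easy}, and then $Z$ is empty by
Proposition \ref{degree}. Part (b) follows from Theorem \ref{criterion} and
Proposition \ref{degree}. For (c), add all lines through $p$ which are not
transverse to $\Gamma$, and then more lines until $a\geq e$. A union of branches
of a quasihomogeneous germ is quasihomogeneous. So the resulting curve has a
singularity which is not quasihomogeneous, and (b) applies.
\end{proof}

\section{The degrees in which the conjecture holds}\label{threshold}

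Theorem \ref{main} is the combination of the next two propositions.

\begin{proposition}\label{example}
Let $f=y(y-x)(yz-x^2)$, and let $A\in R$ be a squarefree form of degree $a$
divisible by $xz(x-z)$. Then the curve $Af=0$, of degree $a+4$, is
supersolvable. It is free if and only if $a=3$.
\end{proposition}

\begin{proof}
We have $c_0=z$. On the line $x=tz$ the roots of $f$ are $y/z=0,t,t^2$, and
these are distinct for $t\neq0,1$. So $p$ is modular.

Since $m=1$, Lemma \ref{atp} gives $p\notin Z$. The only point other than $p$ at
which a line through $p$ meets $C_0$ with multiplicity more than 2 is
$q=(0:0:1)$. So $Z$ is supported at $q$ by Lemma \ref{away}.

We compute $I_q$ from \eqref{localideal}. The vector field
$gx\partial_x+Q\partial_y$ is tangent to $y=0$ and to $y=x$ if and only if
$$Q=gy+y(y-x)u$$
for some $u\in\OO$. It is also tangent to $y=x^2$ if and only if $Q=2x^2g$ on
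this parabola, that is,
$$x^3(x-1)\,u(x,x^2)=x^2g(x,x^2).$$
This can be solved for $u$ exactly when $g(0,0)=0$. Hence $Z$ is one reduced
point, which is a complete intersection of two lines. By
Theorem \ref{criterion}, the curve is free if and only if $4-a+1=2$.
\end{proof}

\begin{remark}
The octic in Theorem \ref{main} has Milnor number 18 at $p$ and 11 at $q$, an
ordinary triple point at $(1:1:1)$, and six nodes. So $\mu(C)=39$, and
$\tau(C)=36$ by Proposition \ref{degree}. For comparison, a free octic has
$\tau=49-d_1d_2$ with $d_1+d_2=7$, so its Tjurina number is at least 37.
\end{remark}

\begin{proposition}
Every supersolvable curve of degree at most 7 is free.
\end{proposition}

\begin{proof}
By Proposition \ref{easy}(a) and (b), we may assume $n\geq2$ and $a\geq3$. Thus
$e\leq4$. If $m\geq2$, then $m=n=2$ and $a=3$, which is
Proposition \ref{easy}(c). So assume $m\leq1$; then $p\notin Z$ by
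Lemma \ref{atp}. By Corollary \ref{qh}(a), we may also assume that $C_0$ is not a
union of lines.

Let $q\in Z$, and let $L$ be the line through $p$ and $q$. Near $q$, the curve
$C$ agrees with the curve $\Gamma=C_0\cup L$ of degree $e+1$. By
Lemma \ref{away}, $\Gamma$ is not quasihomogeneous at $q$.

First say $e\leq3$. Then $\mu_q(\Gamma)\leq7$, by \eqref{dolgachev} if $e=3$ and
by the bound $\mu(\Gamma)\leq e^2$ otherwise. So the singularity is simple, a
contradiction. Thus $Z$ is empty.

Now say $e=4$, so $a=3$. By \eqref{dolgachev} we have $\mu_q(\Gamma)\leq14$, so
$Z$ has length 1 at $q$. We claim that $\mu_q(C_0)\geq4$. Otherwise $C_0$ is
smooth at $q$, or has a node, an ordinary cusp or a tacnode there. If $C_0$ is
smooth, then $\Gamma$ has a double point. If $C_0$ has a double point and $L$ is
not its only tangent, then $\Gamma$ has a singularity of type $D$. If $L$ is the
tangent of a cusp, then $\Gamma$ has type $E_7$. If $L$ is the tangent of a
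tacnode, then $L$ is simply tangent to both branches because $L\cdot C_0=4$, so
$\Gamma$ has type $J_{10}$. All of these are quasihomogeneous, which proves the
claim.

Since $\mu(C_0)\leq7$ by \eqref{dolgachev}, there is at most one such point $q$.
So $Z$ is empty or one reduced point. As $e-a+1=2$, the curve $C$ is free by
Theorem \ref{criterion}.
\end{proof}

\section{Further consequences}\label{further}

\subsection{The number of generators}
For the counterexamples in Proposition \ref{example}, the module $M$ has three
generators. One might hope to repair Conjecture \ref{conj} by allowing a bounded
number of generators. This is not possible.

\begin{theorem}
Every finite set $X\subset\PP^2$ is the obstruction scheme of a supersolvable
union of lines and smooth conics. Consequently, the minimal number of generators
of $D(F)$ is unbounded on such curves.
\end{theorem}

\begin{proof}
We may assume that $X$ is nonempty and lies in the chart $z=1$. For each point
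$(u,v)\in X$, take the three curves
$$y=v+b(x-u),\qquad y=v+b'(x-u),\qquad y=v+b(x-u)+c(x-u)^2,$$
where $b,b',c$ are general and are chosen independently for the different
points. Let $C_0$ be the union of all these curves. Each point of $X$ lies only
on its own three curves, and no point outside $X\cup\{p\}$ lies on more than
two. Away from $p$, each curve is transverse to every line through $p$. Add the
line $z=0$ and the lines joining $p$ to the other singular points of $C_0$. Then
$p$ is modular.

At a point of $X$, a change of coordinates fixing $p$ turns the three curves
into $y=0$, $y=x$ and $y=x^2$. So $Z$ is a reduced point there, as in the proof of
Proposition \ref{example}. By Lemma \ref{away}, $Z$ has no points outside
$X\cup\{p\}$. By Lemma \ref{atp}(b), we get $Z=X$ after adding more lines through
$p$.

By \eqref{sequence}, the module $M$ needs at least as many generators as the
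ideal of $X$. If $X$ consists of $\binom{k+1}{2}$ general points, this ideal
needs $k+1$ generators.
\end{proof}

\subsection{Freeness is not topological}
One might also hope for a topological condition which picks out the free curves
among the supersolvable ones. Our last result rules this out; compare the
conic-line examples in \cite{ST}.

\begin{proposition}
For $t$ near 6, let $C_t$ be the curve of degree 13 defined by $xz\Pi f=0$, where
\begin{align*}
f&=y(y-x)(yz-2xz-x^2)(yz-4xz-tx^2),\\
\Pi&=(x+z)(x+2z)(tx+3z)(tx+4z)((t-1)x+2z).
\end{align*}
Then each $C_t$ is supersolvable and the pairs $(\PP^2,C_t)$ are all
homeomorphic, but $C_t$ is free only for $t=6$.
\end{proposition}

\begin{proof}
For $z=1$, the roots of $f$ are $0$, $x$, $\varphi_1=2x+x^2$ and
$\varphi_2=4x+tx^2$. Two of them agree only where $x\Pi=0$, and $c_0=z^2$, so $p$
is modular. For $t=6$ the zeros of $\Pi$ are $-1,-2,-1/2,-2/3,-2/5$, and they
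remain distinct and nonzero for nearby $t$. At $p$ there are seven lines and two
conics, and the conics are simply tangent to $z=0$ and to each other. The other
singular points are an ordinary point of multiplicity 5 at $q=(0:0:1)$, five
ordinary triple points, and nodes. So the family is equisingular, and hence
topologically trivial (see \cite{Di}).

Here $a=7$ and $e=6$, so $C_t$ is free if and only if $Z$ is empty. As in
Proposition \ref{example}, a vector field $x\partial_x+Q\partial_y$ is tangent to
$C_0$ near $q$ if and only if $Q=y+y(y-x)u$, where $u(x,\varphi_i)=u_i(x)$ for
$$u_1=\frac{1}{(1+x)(2+x)},\qquad u_2=\frac{t}{(3+tx)(4+tx)}.$$
This requires $u_1(0)=u_2(0)$, that is, $t=6$. So for $t\neq6$ we have $q\in Z$,
and $C_t$ is not free.

Let $t=6$ and put $r_i=\Pi u_i$. These are cubic polynomials in $x$. They agree
at $x=0$ and both vanish at $x=-2/5$, so $\varphi_2-\varphi_1=x(2+5x)$ divides
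$r_2-r_1$. Hence
$$U=r_1+(y-\varphi_1)\frac{r_2-r_1}{\varphi_2-\varphi_1}$$
is a polynomial of degree at most 3 with $U(x,\varphi_i)=r_i$. The vector field
$$x\Pi\,\partial_x+\bigl(y\Pi+y(y-x)U\bigr)\partial_y$$
is tangent to the affine part of $C_6$, and it homogenizes to an element of
$D(F)$ of degree $6=a-1$. Its component $x\Pi\,\partial_x$ is not a multiple of
$\varepsilon$, so its coefficient of $\theta$ is a nonzero constant. Thus $1\in I$
and $C_6$ is free.
\end{proof}

Conjecture \ref{conj} would have implied that every reduced curve can be made
free by adding lines. Corollary \ref{qh} shows that adding lines to create a
modular point does not always achieve this, which leaves the following question.

\begin{question}
Can every reduced plane curve be completed to a free curve by adding finitely
many lines, not necessarily concurrent?
\end{question}

\begin{thebibliography}{DIPS}

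\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko,
{\em Singularities of differentiable maps, Vol.\ I}, Birkh\"auser, 1985.

\bibitem[Di]{Di} A. Dimca,
{\em Singularities and topology of hypersurfaces}, Springer, 1992.

\bibitem[DIPS]{DIPS} A. Dimca, G. Ilardi, P. Pokora and G. Sticlaru,
{\em Construction of free curves by adding lines to a given curve},
Results Math. 79 (2024).

\bibitem[Do]{Do} I. Dolgachev,
{\em Polar Cremona transformations}, Michigan Math. J. 48 (2000), 191--202.

\bibitem[JT]{JT} M. Jambu and H. Terao,
{\em Free arrangements of hyperplanes and supersolvable lattices},
Adv. Math. 52 (1984), 248--258.

\bibitem[S1]{S1} K. Saito,
{\em Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen},
Invent. Math. 14 (1971), 123--142.

\bibitem[S2]{S2} K. Saito,
{\em Theory of logarithmic differential forms and logarithmic vector fields},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

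\bibitem[STY]{STY} H. Schenck, H. Terao and M. Yoshinaga,
{\em Logarithmic vector fields for curve configurations in $\PP^2$ with
quasihomogeneous singularities}, Math. Res. Lett. 25 (2018), 1977--1992.

\bibitem[ST]{ST} H. Schenck and \c{S}. Toh\v{a}neanu,
{\em Freeness of conic-line arrangements in $\PP^2$},
Comment. Math. Helv. 84 (2009), 235--258.

\bibitem[T]{T} H. Terao,
{\em Modular elements of lattices and topological fibration},
Adv. Math. 62 (1986), 135--154.

\bibitem[W]{W} C. T. C. Wall,
{\em Singular points of plane curves}, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
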